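\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Near transversals in small and large Latin arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An array is \emph{Latin} if each of its rows and columns consists of distinct symbols. A \emph{near transversal} of an $n\times n$ array is a set of $n-1$ cells, no two of which agree in row, column or symbol. Latin arrays are known to have near transversals when $n\le11$ and when $n$ exceeds an unspecified constant. We extend the first range to $n\le12$, and to $n\le13$ for Latin squares. We also give a new proof for large orders, valid for every $n\ge10^{21}$.

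It follows that, for all $n$, every Latin array of order $n$ has a partial transversal of length at least $n-3700$.
\end{abstract}

\section{Introduction}

An array of symbols is \emph{Latin} if no row or column repeats a symbol. An $n\times n$ Latin array has \emph{order} $n$, and is a \emph{Latin square} if it uses just $n$ symbols. A \emph{partial} Latin array may have empty cells. An \emph{entry} consists of the row, column and symbol of a filled cell. A \emph{partial transversal} is a set of entries with distinct rows, distinct columns and distinct symbols, and its \emph{length} is its cardinality. It is a \emph{transversal} if it meets every row or every column. In an array of order $n$, a partial transversal of length $n-k$ has \emph{deficit} $k$, and one of deficit $1$ is a \emph{near transversal}.

Cyclic groups of even order give Latin squares without transversals. The following conjecture of Best, Pula and Wanless \cite{BPW} would therefore be best possible. For Latin squares it goes back to Brualdi and Stein.

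\begin{conjecture}\label{c:main}
For every $n$, each Latin array of order $n$ has a near transversal.
\end{conjecture}

Our main result is that Conjecture~\ref{c:main} holds for $n\le12$, for $n\ge10^{21}$, and for Latin squares of order $13$. We deduce that every Latin array has a partial transversal of deficit at most $3700$. We do not settle the conjecture for the remaining orders.

We briefly recall what was known. Brouwer, de Vries and Wieringa \cite{BVW} and Woolbright \cite{Woo} achieved deficit $\sqrt n$. This was reduced to $11.053\ln^2n$ by Hatami and Shor \cite{HS}, and to $O(\log n/\log\log n)$ by Keevash, Pokrovskiy, Sudakov and Yepremyan \cite{KPSY}. The conjecture itself has been proved in two ranges. The first is due to Best, Pula and Wanless \cite{BPW}, whose search at order $12$ was abandoned after several months.

\begin{theorem}
Conjecture~\ref{c:main} holds for $n\le11$.
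\end{theorem}

The second is due to Montgomery \cite{Mon}.

\begin{theorem}\label{t:mon}
Conjecture~\ref{c:main} holds for all sufficiently large $n$.
\end{theorem}

Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP} have since derived rectangular and randomised variants from the proof of Theorem~\ref{t:mon}. These arguments use hierarchies of unspecified constants. To our knowledge, neither a numerical threshold in Theorem~\ref{t:mon} nor a numerical constant bounding the deficit at all orders has been given before.

Small orders are treated in \S\ref{s:small}. That section needs no new computation, but it relies on the outcome of one search at order $9$ reported in \cite{BPW}. Large orders are treated in \S\ref{s:large}, which uses neither computation nor Theorem~\ref{t:mon}. The bound for all orders is in \S\ref{s:long}.

\section{Near transversals for small orders}\label{s:small}

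A partial transversal of deficit $2$ misses two rows. We let one of them make exchanges that preserve the set of symbols, which are the $\#$-swaps of \cite{HS,BPW}. We let the other make exchanges that preserve the set of columns. If the two ever reach the same entry, we obtain a near transversal.

Let $L$ be a Latin array with no near transversal, and let $T$ be a partial transversal of deficit $2$, missing rows $r,r'$ and columns $c,c'$. Write $R(X)$, $C(X)$ and $S(X)$ for the rows, columns and symbols of a set $X$ of entries. For disjoint $X,Y\subseteq T$ we make the following definitions.
\begin{itemize}
\item An \emph{$X$-selection} is a partial transversal with symbol set $S(X)$, lying in rows $R(X)\cup\{r\}$ and columns $C(X)\cup\{c,c'\}$. It misses one of these rows and two of these columns, which meet in its two \emph{open cells}. An open cell \emph{escapes} if its symbol is not in $S(X)$.
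\item A \emph{$Y$-selection} is a partial transversal with column set $C(Y)$, lying in rows $R(Y)\cup\{r'\}$ and avoiding $S(T\setminus Y)$. It misses one of these rows. Its \emph{open cells} are the cells of that row of $L$ whose symbols occur neither in the selection nor in $T\setminus Y$. An open cell \emph{escapes} if its column is not in $C(Y)$.
\end{itemize}
Replacing $X$ and $Y$ in $T$ by any selections gives another partial transversal.

\begin{lemma}\label{l:sep}
There are disjoint $X,Y\subseteq T$ for which no open cell of any selection escapes.
\end{lemma}

\begin{proof}
Choose disjoint $X,Y$ with $|X|+|Y|$ maximum, subject to each column in $C(X)$ being missed by some $X$-selection and each symbol in $S(Y)$ being missed by some $Y$-selection. The empty sets satisfy these conditions.

Suppose that an open cell of an $X$-selection has symbol $s\notin S(X)$. If $s\notin S(T)$ or $s\in S(Y)$, take a $Y$-selection missing $s$. The two selections, the open cell and $T\setminus(X\cup Y)$ form a near transversal, which is impossible. So $s$ belongs to an entry $e\in T\setminus(X\cup Y)$. The $X$-selection and the open cell then form a selection for $X\cup\{e\}$ that misses the column of $e$. All previous $X$-selections can be extended by $e$, so this contradicts maximality.

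Similarly, suppose that an open cell of a $Y$-selection escapes. If its column is in $C(X)\cup\{c,c'\}$, then an $X$-selection missing that column yields a near transversal. Otherwise the entry of $T$ in that column can be added to $Y$.
\end{proof}

We now show that $X$ and $Y$ cannot be small. Call an $(m+1)\times(m+2)$ partial Latin array on $m$ symbols \emph{closed} if it has a partial transversal of length $m$ and, for each such partial transversal, both cells in the missed row and missed columns are filled.

\begin{lemma}\label{l:six}
A closed array has at least six symbols.
\end{lemma}

\begin{proof}
Suppose that $m\le5$. From each partial transversal of length $m$ there are two \emph{moves}: insert one of the two cells just described, and delete the old entry with the same symbol. Moves are reversible, so they arrange these partial transversals into cycles. One column, the \emph{idle} column, is missed both before and after a move.

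Algorithm~1 of \cite{BPW} searches for exactly such cycles. It adjoins a top row occupying the idle column, follows the moves, tries all symbols up to renaming in each newly inserted cell, and reports a failure when the cycle closes. Its starting position also prescribes a symbol where the top row meets the first idle column. At order $9$, any cycle that moves at most five symbols, padded with entries that never move, gives a failure for each choice of first move and top symbol. The top symbol may be a padding symbol, or a moved symbol that differs from the symbol of the first move and is never inserted in the first idle column. No row or column acquires eight filled cells, so these branches are not pruned. Non-isomorphic choices give different failures. By \cite[\S2]{BPW}, there are exactly $14$ failures at order $9$.

The array below, with rows $1,\dots,5$ and columns $0,\dots,5$, comes from \cite[Figure~2]{BPW}.
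\[
\begin{array}{c|cccccc}
 &0&1&2&3&4&5\\ \hline
1&\cdot&0&\cdot&\cdot&1&2\\
2&2&\cdot&1&3&\cdot&\cdot\\
3&3&2&\cdot&1&0&\cdot\\
4&\cdot&3&0&\cdot&2&\cdot\\
5&1&\cdot&\cdot&0&\cdot&3
\end{array}
\]
Write $ij$ for the cell $(i,j)$. Starting from $\{11,22,44,55\}$ there is a cycle that inserts, in order,
\[
33,\ 20,\ 42,\ 14,\ 31,\ 23,\ 50,\ 15,\ 34,\ 41,\ 22,\ 53,\ 30,\ 44,\ 11,\ 55.
\]
An isomorphism between two of the first eight moves would rotate this list. Only row $3$ occurs four times, so the rotation would be by four places. This is impossible, since the second and sixth cells share a row while the sixth and tenth do not. The first eight moves have idle columns $0,2,4,1,3,0,5,4$, and admit $2,2,2,1,1,2,2,2$ choices of top symbol, respectively. This accounts for all $14$ failures. Hence every cycle that moves at most five symbols is isomorphic to this one.

Our closed array therefore contains the displayed array. The cells $11,50,44,23$, together with the entries that the cycle does not move, form a partial transversal of length $m$ missing row $3$ and columns $2$ and $5$. So the cells $32$ and $35$ are filled, and row $3$ contains six symbols, a contradiction.
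\end{proof}

The next lemma is needed only for arrays that are not Latin squares.

\begin{lemma}\label{l:four}
Let $A$ be an $(m+1)\times m$ partial Latin array with $m\le4$. For each row $i$, let $F_i$ be a set of symbols absent from that row, such that the row and $F_i$ together contain at least $m+2$ symbols. Suppose that every transversal missing row $i$ contains all of $F_i$. Then the row missed by a transversal contains at most two symbols that are not on that transversal.
\end{lemma}

\begin{proof}
Suppose not. Label so that the transversal has symbols $s_i=A_{ii}$ for $1\le i\le m$, forming a set $S$, and $a_i=A_{0i}\notin S$ for $i=1,2,3$. Note that $|F_i|\ge2$, and that equality forces row $i$ to be full.

For $i\in\{1,2,3\}$ write $i\to j$ if cell $(i,j)$ holds a symbol outside $S\cup\{a_i\}$. Replacing $(i,i)$ by $(0,i)$ shows that $F_i\subseteq S\cup\{a_i\}$. Hence at least one arrow leaves $i$, and if only one does then each symbol of $S$ is in row $i$ or in $F_i$. If $i\to j$, then replacing $(i,i),(j,j)$ by $(0,i),(i,j)$ gives a transversal missing row $j$. When $j\le3$ it does not contain $a_j$. Therefore
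\begin{equation}\label{e:arrow}
i\to j\text{ and }j\le3\quad\Longrightarrow\quad m=4\text{ and }F_j=S\setminus\{s_i,s_j\}.
\end{equation}
If $i\to4$ for all $i\in\{1,2,3\}$, then a symbol of $F_4$ would equal $a_i$ or $A_{i4}$ for each such $i$, and so would repeat in row $0$ or column $4$. Thus we may assume that $1\to2$. Then $m=4$, $F_2=\{s_3,s_4\}$, row $2$ is full, $A_{21}\notin S$ and $3\not\to2$.

Let $[pqr]$ denote the cells $(p,1),(q,2),(r,3),(4,4)$. Whatever $A_{23}$ is, one of $[012]$ and $[102]$ is a transversal. Neither contains $s_2$, so $s_2\notin F_3$, and $1\not\to3$ by \eqref{e:arrow}. We claim that
\begin{equation}\label{e:claim}
\text{if cell $(3,1)$ holds a symbol other than $s_4$, then }F_1\ne\{s_2,s_4\}.
\end{equation}
Otherwise row $1$ is full and $A_{13}\notin S$, so $A_{13}=a_1$. Also $2\not\to1$ by \eqref{e:arrow}, so $A_{21}=a_2$. Then $[301]$ is a transversal missing both row $2$ and $s_3$, which is impossible.

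By \eqref{e:arrow} and \eqref{e:claim}, $3\not\to1$. The same argument with the indices relabelled excludes $1\to2\to3$, so $2\not\to3$. The only arrow leaving $3$ is now $3\to4$. Hence $s_2$ occurs in row $3$, necessarily as $A_{31}$.

If $2\to1$, then $F_1=\{s_3,s_4\}$, and $A_{32}=s_1$ by symmetry. One of $[302]$ and $[032]$ is then a transversal missing both row $1$ and $s_3$. So $2\not\to1$, giving $A_{21}=a_2$ and hence $A_{23}=s_1$. Now the transversals $[023]$ and $[302]$ force $F_1=\{s_2,s_4\}$, contrary to \eqref{e:claim}.
\end{proof}

\begin{theorem}\label{t:small}
Every Latin array of order at most $12$, and every Latin square of order $13$, has a near transversal.
\end{theorem}

\begin{proof}
Let $L$ be a counterexample of least order $n$. Deleting a row and a column shows that it has a partial transversal $T$ of deficit $2$. Take $X,Y$ from Lemma~\ref{l:sep}. Lemma~\ref{l:six} gives $|X|\ge6$, so $|Y|\le n-8\le5$.

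We claim that row $r'$ contains every symbol of $T$. This is trivial for Latin squares, so suppose that $n\le12$. Apply Lemma~\ref{l:four} to rows $R(Y)\cup\{r'\}$ and columns $C(Y)$, with the symbols of $T\setminus Y$ erased. For $F_i$ take the symbols not in $S(T\setminus Y)$ that occur in row $i$ outside $C(Y)$. The hypotheses hold because no open cell escapes. Thus $r'$ has at most two symbols outside $S(T)$, proving the claim. The claim applies to either missed row of any partial transversal of deficit $2$.

Let $\Sigma$ consist of the $|Y|+2$ symbols of row $r$ that are not in $S(T\setminus Y)$. By the claim, every $Y$-selection has its symbols in $\Sigma$. A $Y$-selection has two open cells, both in $C(Y)$, and each can replace the entry in its column to give another $Y$-selection. So these cells carry the two symbols of $\Sigma$ that the selection misses. Hence the entries with rows in $R(Y)\cup\{r'\}$, columns in $C(Y)$ and symbols in $\Sigma$ form a closed array, once the roles of columns and symbols are interchanged. Lemma~\ref{l:six} gives $|Y|\ge6$, a contradiction.
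\end{proof}

\section{Near transversals for large orders}\label{s:large}

For large orders we start from a random partial transversal and lengthen it by chains of exchanges. Throughout this section $L$ is a Latin array of order $n\ge10^{21}$. Put $\ell=\lceil3\log_2n\rceil\ge210$ and $\eps=n^{-1/2}\ln n$. Using $\ell\le3\log_2n+1$ and monotonicity in $n$, we have
\begin{equation}\label{e:num}
\eps<1.53\cdot10^{-9},\quad \ell\eps<3.3\cdot10^{-7},\quad \ell^2\eps<6.9\cdot10^{-5},\quad \ell^5/n<4.2\cdot10^{-10},\quad 6\ell<\ln^2n.
\end{equation}
Rows, columns and symbols are \emph{vertices} of \emph{types} $0$, $1$ and $2$, with types read modulo $3$. We regard an entry $e$ as a set of three vertices, and write $e^i$ for its vertex of type $i$. Two vertices lie in at most one entry. A vertex missed by a partial transversal is \emph{free}.

Our first lemma is a form of the semi-random method. Discarding vertices to keep the process regular is a standard device; see, for example, \cite{AKS}.

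\begin{lemma}\label{l:nibble}
Let $\omega\in\{1/n,2/n\}$. Give each entry a weight $w(e)\in[0,\omega]$, so that the total weight at each vertex is at most $1$, and let $W=\sum_ew(e)$. There is a random partial transversal $M$ such that $\E|M|\ge W-4.5\sqrt{\omega n}\,\eps n$, and $\Pr(D\subseteq M)\le\prod_{e\in D}w(e)$ whenever $|D|\le2\ell$.
\end{lemma}

\begin{proof}
Let $\theta_t=\omega\ee^{2t}$ and define $\tau$ by $\theta_\tau=1/(6\ell)$. We run a process for $0\le t\le\tau$, with all vertices initially alive. An entry is \emph{available} if its vertices are alive. Let $d_t(v)$ be $\ee^{2t}$ times the weight of the available entries at $v$. Each available entry $e$ joins $M$, killing its vertices, at rate
\[
w(e)\ee^{2t}\big/\max\bigl(1,\max\nolimits_{v\in e}d_t(v)\bigr)\le\theta_t.
\]
These rates sum to at most $1$ at each vertex. We also kill vertices individually, so that each living vertex dies at total rate exactly $1$. A set $U$ has at most $|U|^2/3$ pairs of vertices of different types. So, while $U$ is alive, it suffers a death at a rate between $|U|-|U|^2\theta_t/3$ and $|U|$.

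Let $D$ be a partial transversal with $|D|\le2\ell$. Given times $(t_e)_{e\in D}$, put $j(t)=|\{e:t_e>t\}|$. The probability density for each $e$ to join $M$ at time $t_e$ is at most
\[
\exp\Bigl(-\int_0^\tau\bigl(3j(t)-3j(t)^2\theta_t\bigr)dt\Bigr)\prod_{e\in D}w(e)\ee^{2t_e}
\le\prod_{e\in D}w(e)\exp(-t_e+3\ell\theta_{t_e}).
\]
The bound on $\Pr(D\subseteq M)$ follows, since $\exp(3\ell\theta_t)\le1+6\ell\theta_t$ and $\int_0^\tau\ee^{-t}(1+6\ell\theta_t)\,dt\le1$.

A set $U$ is alive at time $t$ with probability between $\ee^{-|U|t}$ and $\exp(-|U|t+|U|^2\theta_t/6)$. Let $v$ have total weight $b$, condition on $v$ being alive, and write $d=d_t(v)$ and $\theta=\theta_t$. Then $\E d\ge b$ and $\E d^2\le b^2\ee^{25\theta/6}+b\theta\ee^{3\theta/2}$, so $\E(d-b)^2\le5.29b\theta$. For $0<\alpha\le1$ we have $1-b+b\alpha\ge\alpha$, so the AM--GM inequality gives $(d-1)^+\le b\alpha+(d-b)^2/(4\alpha)$. Taking $\alpha=1.15\sqrt\theta$ yields $\E(d-1)^+\le2.3b\sqrt\theta$. Without the conditioning, the expected rate of growth of $M$ is therefore at least
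\[
\sum_ew(e)\ee^{2t}\Pr(e\text{ is available})-\sum_v\E(d_t(v)-1)^+\ge W\ee^{-t}-6.9W\sqrt\omega.
\]
Thus $\E|M|\ge W-W\sqrt\omega(\sqrt{6\ell}+6.9\tau)$. Finally, $W\le n$, $\sqrt{6\ell}\le\ln n$ and $\tau\le\frac12\ln n$.
\end{proof}

Let the symbol $s$ occur $f_sn$ times, and let $\rho=1-\frac1n\sum_sf_s^2$ be the average of $1-f_s$ over all cells. We first deal with arrays that are far from being Latin squares. Results of this kind without explicit constants appear in \cite{MPS,KPSY}, and the use of a random set of symbols to obtain expansion goes back to \cite{APS}.

\begin{lemma}\label{l:far}
If $\rho\ge600\eps$, then $L$ has a transversal.
\end{lemma}

\begin{proof}
Let $\rho_r$ and $\rho_c$ be the averages of $1-f_s$ over row $r$ and column $c$. Give the entry $(r,c,s)$ the weight
\[
\frac1n\Bigl(1+\frac{1-f_s-\rho_r-\rho_c+\rho}3\Bigr)\in\Bigl[\frac1{3n},\frac5{3n}\Bigr].
\]
Each row and column has weight $1$. The sum of $\rho_r$ over the rows containing $s$ is at least $(\rho-1+f_s)n$, and likewise for columns. So $s$ has weight at most $f_s+\frac13\bigl((1-f_s)(2+f_s)-\rho\bigr)\le1-\sigma$, where $\sigma=200\eps$.

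Reserve each symbol independently with probability $\sigma$. By Chernoff's bound we may assume that each row and column has $(1\pm0.001)\sigma n$ reserved cells, of total weight $(1\pm0.001)\sigma$. We may also assume that any two rows both have reserved cells in at most $1.1\sigma^2n$ columns, and vice versa. (For this, split the columns into three classes, in each of which the two rows have all their symbols distinct, and note that $\sigma^2n=40000\ln^2n$.) Discard the reserved entries and divide the other weights by $1-0.999\sigma$. The total weight is at least $(1-0.6\eps)n$, so Lemma~\ref{l:nibble} gives a partial transversal with no reserved symbol and deficit at most $7\eps n=0.035\sigma n$.

We lengthen it repeatedly, using four reserved symbols each time, and hence at most $0.14\sigma n$ in all. Let the current partial transversal $T$ miss row $r$ and column $c$. Greedily choose disjoint $U,U'\subseteq T$ of size $a=\lfloor0.01\sigma n\rfloor$, so that the $2a$ cells where $r$ meets $C(U)$ and $c$ meets $R(U')$ hold distinct free reserved symbols. Call a cell \emph{spare} if it holds any other free reserved symbol. Every row and column has at least $0.838\sigma n$ spare cells. If column $j$ has $d_j$ spare cells in the rows $R(U)$, then
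\[
\sum_{j:\,d_j\ge2}d_j\ge0.83\sigma na\qquad\text{and}\qquad\sum_jd_j^2\le1.11\sigma^2na^2.
\]
By Cauchy--Schwarz, $d_j\ge2$ for at least $0.62n$ columns. Likewise, at least $0.62n$ rows have a spare cell in $C(U')$. Some $e\in T\setminus(U\cup U')$ has both such a column and such a row, and we can pick one of these spare cells in each, with different symbols. Together with one cell in $r$ and one in $c$, they replace $e$, an entry of $U$ and an entry of $U'$.
\end{proof}

From now on $\rho<600\eps$. Let $V$ consist of the rows, the columns and $n$ most frequent symbols, and let $H$ be the set of entries within $V$. Since $0\le f_s\le1$ and $\sum f_s=n$, we have $|H|\ge n\sum f_s^2=(1-\rho)n^2$. For vertices $x,y$ of different types, the \emph{product} $xy$ is the third vertex of the entry of $H$ containing both, if there is one.

A \emph{state} is an ordered pair $(u,v)$ of vertices of $V$ of the same type, and $u$ is its \emph{pointer}. There is a \emph{step} from $(u,v)$ to a state $(u',v')$ of another type if $uv'$ and $vu'$ exist and are the same vertex $x$. We call $\{u,x,v'\}$ the \emph{old} entry of the step and $\{v,x,u'\}$ its \emph{new} entry. A step from $(u,v)$ is determined by any one of $x,u',v'$, so there are at most $2n$ of them. Let $A$ be the matrix, indexed by the $3n^2$ states, with value $1/(2n)$ on steps and $0$ elsewhere. It is symmetric and substochastic, and is closely related to an operator used by Eberhard, Manners and Mrazovi\'c \cite{EMM}.

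A \emph{walk} $P$ of length $j$ consists of steps through states $(u_0,v_0),\dots,(u_j,v_j)$, with intermediate vertices $x_1,\dots,x_j$. It is \emph{generic} if these $3j+2$ vertices are distinct and their set $V(P)$ contains no entry of $H$ other than the old and new entries of $P$. Exchanging the old entries for the new ones covers $v_0$ and $u_j$, and uncovers $u_0$ and $v_j$. Such chains of exchanges are in the spirit of Hall's argument for abelian groups \cite{Hall}.

Let $M$ be given by Lemma~\ref{l:nibble} with all weights equal to $1/n$. Put $\mu(P)=2^{-j}/(6n^2)$ if $P$ is a generic walk of length $j\in\{\ell-1,\ell\}$ with all its old entries in $M$, and $\mu(P)=0$ otherwise. The next lemma will show that, under $\mu$, the last pointer is nearly uniform given the first state.

\begin{lemma}\label{l:moment}
Let $S_1$ be the sum of $\mu(P)\mu(Q)$ over ordered pairs of walks with the same first state and the same last pointer. Let $S_2$ be the sum over ordered pairs with the same $v_0$, the same last pointer and a common old entry. Then $\E S_1\le1.0046/(9n^3)$ and $\E S_2\le11\ell^4/n^3$.
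\end{lemma}

\begin{proof}
Pairs with $P=Q$ contribute at most $n^{-5}$. We consider distinct generic walks $P,Q$ of lengths $j,j'\le\ell$, with the same $v_0$, whose old entries together form a partial transversal, of length $m$ say. Primes denote vertices of $Q$. The pair is in \emph{family~1} if $u_0=u_0'$ and in \emph{family~2} otherwise. Its \emph{mass} is $2^{-j-j'}n^{-m}$, divided by $3n^2$ in family~1 and by $3n^3$ in family~2. By Lemma~\ref{l:nibble}, $\E\mu(P)\mu(Q)$ is at most the mass divided by $12n^2$ or $12n$, respectively.

Suppose that the last pointers agree. In family~1, neither walk is an initial segment of the other. So they share $i\ge0$ steps and then \emph{fork}, taking the two different steps with one old entry. The new entry of $Q$ at the fork contains $v_i$ and $v_{i+1}$, so genericity gives $u'_{i+1}\notin V(P)$. Symmetrically, $u_{i+1}\notin V(Q)$. The \emph{arms} are the parts after the fork in family~1, and the whole walks in family~2.

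Call the pair \emph{reduced} if its last steps differ. Each pair that we must count arises from a reduced pair with nonempty arms by appending $t\ge0$ common steps. Summed over all choices, appending these multiplies the mass by at most $(2n/4n)^t=2^{-t}$. If a reduced pair has different last old entries, then its last states differ, and so $t=0$. If it has the same last old entry, then the two penultimate pointers are distinct vertices of that entry. In that case the penultimate states are joined by a step and determine both last steps, which contribute a factor $1/(4n)$ to the mass.

A reduced pair is \emph{separate} if its arms share no old entry, \emph{merging} if their only shared old entry is the last of each, and \emph{irregular} otherwise.

\smallskip
\emph{Irregular pairs.}
Whether or not the last pointers agree, the mass is the probability of $(P,Q)$ in the following experiment. Choose the first state of $P$ uniformly, and in family~2 choose $u'_0$ uniformly of the same type. Generate $P$ using $A$. Then generate $Q$. If its pointer lies in an old entry of $P$, use that entry and choose $x$ by a fair coin. Otherwise take a \emph{fresh} step using $A$. A \emph{hit} is a pointer in $V(P)$ that is produced by a fresh step or, in family~2, by the choice of $u'_0$. With $h=2\ell^2/n\ge(3\ell+2)(\ell+2)/(2n)$, the probability of a hit is at most $h$, and that of two hits is at most $h^2$. In the arm of $Q$, each maximal run of non-fresh steps is immediately preceded by a hit. Fix $j,j'$. There are three kinds of irregular pair.

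(i) The last old entry of one walk, say $Q$, is not old in the other. The last step of $Q$ is then a hit, and so there are two hits. By symmetry, these pairs have mass at most $2h^2$.

(ii) The last old entries coincide. Deleting the last steps leaves a pair with a hit, so the mass is at most $h/(4n)$.

(iii) The last old entry of each walk is an earlier old entry of the other. Here $t=0$, so $j,j'\ge\ell-1$. Pairs with two hits have mass at most $h^2$. In the others, the last two steps of $Q$ are not fresh. The last new entry of $Q$ then lies within $V(P)$ and contains $u_j$, so it is the last new entry of $P$. Since the last old entries differ, $x'_{j'}=v_{j-1}$ and $v'_{j'-1}=x_j$. Thus the walks have the same last two old entries, in opposite orders, and
\[
u_{j-1}\in\{u'_{j'-2},x'_{j'-1}\},\qquad u'_{j'-1}\in\{u_{j-2},x_{j-1}\}.
\]
Delete the last two steps of each walk, which together contribute a factor $1/(16n^2)$. Given what remains, either of $u_{j-1}$ and $u'_{j'-1}$ determines the deleted steps up to two choices. If $u_{j-1}=u'_{j'-2}$ or $u'_{j'-1}=u_{j-2}$, there are at most four extensions, giving mass at most $1/(4n^2)$. Otherwise the penultimate new entries share two vertices, so $v_{j-2}=v'_{j'-2}$. The shortened walks then have the same last old entry. It is not the entry of the fork, whose two steps produce different vertices $v$. So the shortened pair has a hit. It has at most $4n$ extensions, giving mass at most $h/(4n)$.

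These bounds total less than $4h^2$. Allowing for appended steps, irregular pairs account for mass at most $8h^2=32\ell^4/n^2$, for each family and each choice of the two lengths.

\smallskip
\emph{The remaining pairs in family~1.}
Choose a state uniformly and take a step from it using $A$, ending at $p$. Let $q$ be the end of the other step with the same old entry, if it exists. Let $\beta(p,q)$ be the probability of this outcome, and put
\[
\kappa_r=\sum_{p,q}\beta(p,q)A^r(p,q)\in\Bigl[0,\frac1{2n}\Bigr]\quad(r\ge1),\qquad\kappa_r=0\quad(r\le0).
\]
The row and column sums of $\beta$ are at most $1/(3n^2)$. Hence $\kappa_r=\sum_\lambda c_\lambda\lambda^r$, summed over the eigenvalues of $A$ with multiplicity, where $|c_\lambda|\le1/(3n^2)$. Also $\sum\lambda^2=\operatorname{tr}A^2\le3n/2$. So for $r\ge377$,
\begin{equation}\label{e:slow}
|\kappa_r-\kappa_{r+2}|\le\frac1{2n}\max_{0\le x\le1}x^{r-2}(1-x^2)\le\frac1{\ee(r-2)n}\le\frac1{1000n}.
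\end{equation}

Now let $j,j'\in\{\ell-1,\ell\}$ be the full lengths, let the fork follow $i$ common steps, and put $s=j+j'-2i-2$. The masses of the two states after the fork are bounded by $2^{-i-1}\beta$. Consider independent walks generated by $A$ from $\beta$, with the lengths of the two arms. They end in the same type with probability at most $(1+2^{-s})/3$, and so with the same pointer with probability at most $(1+2^{-s})/(3n)$. They end in the same state with probability $\kappa_s$. Separate pairs end in different states, so their mass is at most $2^{-i-1}$ times the difference of the last two quantities. Merging pairs with $t$ appended steps have mass at most $2^{-i-1}\cdot2n\kappa_{s-2t-1}\cdot2^{-t}/(4n)$. The total is at most
\[
\sum_{i=0}^{\min(j,j')-2}2^{-i-1}\Bigl(\frac{1+2^{-s}}{3n}+\sum_{t\ge0}2^{-t-1}(\kappa_{s-2t-1}-\kappa_s)\Bigr).
\]
Since $i+s\ge\ell-1$, the first terms sum to at most $(1+\ell2^{1-\ell})/(3n)$. The terms with $i+t\ge20$ sum to at most $22\cdot2^{-21}/(2n)$. For $i+t<20$ we have $s-2t-1\ge2\ell-43\ge377$. By \eqref{e:slow} and telescoping, the average of $\kappa_{s-2t-1}-\kappa_s$ over the two values of $j$ is then at most $(2t+1)/(2000n)$. These terms contribute at most $3/(2000n)$ on average. Including irregular pairs, the mass averaged over $j,j'$ is at most $1.00455/(3n)$. This proves the bound on $\E S_1$.

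\smallskip
\emph{The remaining pairs in family~2.}
Separate pairs do not contribute to $S_2$. In a merging pair the penultimate states have different types, so at least one of them is not a first state. Given $v_0$, with the first pointer uniform, every state has probability at most $1/(2n^2)$ after one or more steps of $A$. So the penultimate states are joined by a step with probability at most $1/n$. Merging pairs, with appended steps, thus have mass at most $1/(2n^2)$. Therefore
\[
\E S_2\le\E S_1+\frac{32\ell^4+1}{3n^3}\le\frac{11\ell^4}{n^3}.\qedhere
\]
\end{proof}

Let $k=n-|M|$ and $k'=n-|M\cap H|$. For a state $(u,v)$ and $z\in V$, let $\mu(u,v,z)$ be the measure of the walks from $(u,v)$ with last pointer $z$. Let $\gamma(v,z)$ be the maximum, over sets $Z$ of at most $10\ell$ entries, of the measure of the walks with $v_0=v$, last pointer $z$ and an old entry in $Z$. Put
\[
\Delta=\sum_{u,v,z}\Bigl|\mu(u,v,z)-\frac1{9n^3}\Bigr|,\qquad\Gamma=\sum_{v,z}\gamma(v,z).
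\]

\begin{lemma}\label{l:choice}
There is an outcome $M$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For each $i$, the walks having a given state in position $i$ have measure at most $1/(3n^2)$.
\item[\rm(b)] $\Delta+\Gamma+28\ell^2k/n+\ell k'/n\le0.085$.
\item[\rm(c)] For each $i$ and all $g,g'\in V$ of types $i+2$ and $i$, there are fewer than $3\ell$ entries $e\in M\cap H$ for which $e^{i+1}g$ and $e^{i+2}g'$ lie in a common entry of $M\cap H$ other than $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $M$, choose a length in $\{\ell-1,\ell\}$ and a first state uniformly. At each step, take as old entry the entry of $M\cap H$ containing the pointer, and choose $x$ by a fair coin. Then $\mu(P)$ is the probability of completing the generic walk $P$. A state $(u',v')$ has at most two predecessors, since the old entry must contain $v'$. This proves (a). For the same reason, any given step is impossible with probability at most $k'/n+\rho$.

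A walk is generic unless $u_0=v_0$, or some step introduces an earlier vertex or a product of two earlier vertices. At each stage at most $27\ell^2$ steps do this. Up to and including the first such step, the old entries are distinct. So by Lemma~\ref{l:nibble}, the probability of a non-generic walk, averaged over $M$, is at most $14\ell^3/n$. That lemma also gives $\E k\le4.5\eps n$ and $\E k'\le(4.5\eps+\rho)n$. By \eqref{e:num}, the total measure $1-\eta$ of all walks satisfies $\E\eta<0.0004$.

By Cauchy--Schwarz, $\Delta^2\le9n^3S_1-1+2\eta$, so $\E\Delta\le\sqrt{0.0054}<0.0735$. Assigning each walk counted by $\gamma(v,z)$ to one of its old entries in $Z$, we similarly get $\Gamma^2\le90\ell n^2S_2$, so $\E\Gamma<0.0007$. The last two terms in (b) have expectations below $0.0087$ and $0.0002$.

In (c), the entry of $H$ containing the two products is an injective partial function $\psi(e)$ of $e$. If (c) fails, then $M$ contains $\ell$ disjoint pairs $\{e,\psi(e)\}$ for some $g,g'$. This has probability at most $3n^2\binom{n^2}{\ell}n^{-2\ell}\le3n^2/\ell!\le3/n$. So the left side of (b), plus the indicator that (c) fails, has expectation less than $0.085$.
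\end{proof}

Fix such an $M$. Call a vertex \emph{rich} if it lies in at least $0.99n$ entries of $H$, and \emph{poor} otherwise. In $V$ there are at most $100\rho n<10^{-4}n$ poor vertices of each type. A partial transversal of deficit $j$ is \emph{tidy} if it has at least $j$ free rich vertices of each type. This is automatic in a Latin square. The first half of the next proof is of the kind used for rainbow matchings in graphs of given minimum degree \cite{DFMPW,GS}, with the number of changes kept bounded.

\begin{lemma}\label{l:tidy}
There is a tidy partial transversal $T$ of deficit at most $3k$ with $|M\setminus T|\le10k$.
\end{lemma}

\begin{proof}
Let there be $n-d$ rich symbols, and call an entry \emph{light} if its symbol is poor. Each row and column has at least $d$ light entries. A partial transversal with deficit $j$ and $t$ light entries has $j+t-d$ free rich symbols. In particular, $M$ has at least $d-k$ light entries.

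Let $U$ be the set of light entries in the current partial transversal, and suppose that $t=|U|<d$. Call rows and columns \emph{outer} if they miss $U$, and call a light entry \emph{usable} if its symbol is not in $S(U)$. If a usable entry has an outer row and an outer column, add it to $U$. Otherwise, for $e\in U$, let $a_e$ count the usable entries in the column of $e$ and an outer row, and define $b_e$ by transposition. Let $c_e$ count the outer rows and outer columns containing the symbol of $e$. Then $\sum_e(a_e+b_e+c_e)\ge2(n-t)d$, so $a_e+b_e+c_e>2(n-t)$ for some $e$.

If $a_e,b_e\ge2$, replace $e$ by one entry of each of these two sorts, with different symbols. If not, then $c_e\ge n-t$, so the symbol of $e$ occurs at least $(n-3t)/2\ge2$ times in an outer row and outer column. Also $a_e+b_e\ge1$. Replace $e$ by an entry counted by $a_e+b_e$ and one of those occurrences disjoint from it.

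In each case $|U|$ increases by one. After deleting non-light entries that meet $U$, we have removed at most four entries and raised the deficit by at most two. At most $k$ repetitions give $t\ge d$.

Next, a free poor row has more than $0.01n$ entries outside $H$. At most $k'+8k<0.0005n$ symbols outside $V$ are ever in use. So one of these entries has a free symbol, and a column that is free or shares its current entry with a rich row. Insert it, deleting the current entry in that column if there is one. This reduces the number of free poor rows, does not raise the deficit, and uses no rich symbol. Repeat at most $3k$ times, and then treat the columns in the same way.
\end{proof}

\begin{lemma}\label{l:aug}
Let $T$ be tidy, with deficit at least $2$ and $|M\setminus T|\le28\ell k$. Then there is a tidy partial transversal $T'$ with $|T'|=|T|+1$ and $|T\setminus T'|\le9\ell+8$.
\end{lemma}

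\begin{proof}
Let $N=M\cap H\cap T$, so that $n-|N|<0.0005n$ by Lemma~\ref{l:choice}(b).

We first trim $\mu$. Reversing a walk from $(u,v)$ to $(z,y)$, and swapping the coordinates of each state, gives a walk from $(y,z)$ to $(v,u)$ of the same measure. Let $\xi=\sum(\mu(u,v,z)-1/(9n^3))^+$. At a cost of at most $2\xi$, we can therefore scale down the measures of walks so that each value of $(u,v,z)$, and each value of $(v,z,y)$, has measure at most $1/(9n^3)$. Since $\Delta=2\xi+\eta$, the measure remaining is at least $1-\Delta$. Now discard the walks for which $y$ is poor or some old entry is not in $N$. By Lemma~\ref{l:choice}(a), the resulting measure $\nu$ has total
\[
|\nu|\ge1-\Delta-10^{-4}-28\ell^2k/n.
\]

We choose entries to remove and insert by a random procedure, which \emph{fails} if a required choice is unavailable or an entry is removed twice.

Take free rich vertices $g_i,g_i'$ of each type $i$, all distinct. Choose $e\in N$, each with probability $1/n$. For each $i$, let $e_i$ be the entry of $N$ containing $e^{i+1}g_{i+2}$. Remove $e,e_0,e_1,e_2$ and insert the three entries containing the pairs $\{e^{i+1},g_{i+2}\}$. This covers $g_0,g_1,g_2$ and uncovers two vertices of each type, each an injective function of $e$. Do the same independently with the $g'_i$. As the $g_i$ are free, $e_i\ne e$. By richness and Lemma~\ref{l:choice}(c), the probability of failure so far is at most
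\[
2\bigl(0.0005+3(0.01+0.0005)+9\ell/n\bigr)+16/n<0.065.
\]

There follow three rounds, $m=1,2,3$. Round $m$ has, for each $i$, an input pair $(v_i,z_i)$ of types $(i,i+m)$. In rounds $1$ and $2$ we use the twelve vertices just uncovered, taking the $v_i$ from the first six and the $z_i$ from the second six, according to a fixed pattern. In each round, choose an entry $\{u_0,u_1,u_2\}$ of $H$, each with probability $1/n^2$, where $u_i$ has type $i$, and insert it. Then, independently for each $i$, choose a walk $P_i$ from $(u_i,v_i)$ with last pointer $z_i$, giving $P$ probability $9n^3\nu(P)$. Remove its old entries and insert its new ones. If $P_i$ ends at $(z_i,y_i)$, then the net effect of the round is to cover its six inputs and uncover the three \emph{outputs} $y_i$, one of each type. In round $3$, let $v_i$ and $z_i$ be the outputs of type $i$ from rounds $1$ and $2$, respectively.

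Conditional on everything before a round, each output takes any given value with probability at most $1/n$, by the trimming of $(v,z,y)$. Hence each of the nine input pairs takes any given value with probability at most $n^{-2}$, and each triple $(u_i,v_i,z_i)$ with probability at most $n^{-3}$. The input pairs realise each ordered pair of types exactly once. Summing over them, the probability that some walk is unavailable is at most $9(1-|\nu|)$. An entry of $H$ is unavailable with probability at most $3\rho$ in all.

Conditional on everything before a round, $(u_i,u_{i+1})$ takes any given value with probability at most $n^{-2}$. Fixing $P_{i+1}$ first, we see that $P_i$ shares an old entry with $P_{i+1}$, or has an old entry removed before the round, with conditional probability at most $9n^2\gamma(v_i,z_i)$. Summed over the nine walks, these events have probability at most $9\Gamma$.

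By Lemma~\ref{l:choice}(b), the procedure fails with probability at most $0.065+3\rho+9\cdot0.0851<1$. When it succeeds, it removes at most $9\ell+8$ distinct entries of $T$. Counting multiplicities, its net effect is to cover the six free vertices $g_i,g'_i$ and to uncover the three outputs of round $3$, which are rich. So no vertex is covered twice, and the result is the required $T'$.
\end{proof}

\begin{theorem}\label{t:large}
Every Latin array of order $n\ge10^{21}$ has a near transversal.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:far} we may assume that $\rho<600\eps$. Start from Lemma~\ref{l:tidy} and apply Lemma~\ref{l:aug} until the deficit is at most $1$. Its hypothesis persists, because at most $10k+3k(9\ell+8)\le28\ell k$ entries of $M$ are ever removed.
\end{proof}

\section{Long partial transversals}\label{s:long}

With an explicit threshold available, the inequalities of Hatami and Shor \cite{HS} bound the deficit at every order. We quote them in the form given in \cite[\S3]{BPW}.

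\begin{lemma}\label{l:hs}
If the least deficit in a Latin array of order $n$ is $K\ge2$, then there are integers $11\le n_2<\dots<n_K\le n$ such that $n_k\ge n_{k-1}+2k$ for $2<k\le K$ and
\[
(n_k-n_j)(2n_j+n_{k-1}-2n_k+2k-j)\le n_j(n_j-n_{j-1}-2j)\qquad\text{for }3\le j<k\le K.
\]
\end{lemma}

\begin{theorem}
Every Latin array of order $n$ has a partial transversal of length at least $n-3700$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:large} we may assume that $\log_2n<69.77$. In Lemma~\ref{l:hs} we have $n_k\ge k^2$. Fix $k$ with $128\le k\le K$ and put $y_j=1-n_j/n_k$. Since $n_{k-1}\ge n_j$, the displayed inequality gives
\[
y_{j-1}\ge\frac{2y_j(1-2y_j)}{1-y_j},\qquad\text{that is,}\qquad1-3y_{j-1}\le\frac{(1-3y_j)(1-4y_j)}{1-y_j}.
\]
Write $g_j=y_j/(1-3y_j)$. If $y_{j-1}<1/3$, it follows that $y_j<1/4$, so $g_j<1$, and that $g_{j-1}\ge2g_j$. As $y_{k-1}\ge2k/n_k$, we conclude that $n_{k-i}\le2n_k/3$ for some
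\[
i\le\log_2(n_k/k)+2\le\log_2n_k-5<65.
\]

Apply this repeatedly, starting from $k=K$, until the index drops below $128$. At application number $h=0,1,\dots$ we have $14\le\log_2n_k\le69.77-0.5849h$, so $h\le95$. Hence
\[
K\le127+\sum_{h=0}^{95}(64.77-0.5849h)<3700.\qedhere
\]
\end{proof}

\end{document}
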